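\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}

\title[Self-adjoint difference operators in the $q$-Askey scheme]
{Self-adjoint difference operators and classical solutions to the
indeterminate moment problems of the $q$-Askey scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The indeterminate families in the $q$-Askey scheme are eigenfunctions of a second order $q$-difference operator $L$ with four real parameters. We show that the probability measures $\mu$ for which $L$ is symmetric on $L^2(\mu)$ are exactly the orthogonality measures solving the $q$-Pearson equation. For every such measure living where the shifts in $L$ are real, we compute the deficiency indices, and we give the spectral decomposition whenever they vanish. In the Stieltjes--Wigert case $L$ is always essentially self-adjoint, and its negative part is unitarily equivalent to multiplication by $-1/x$ on $L^2(\mu)$. On $q$-quadratic lattices $L$ is bounded, and its eigenvalues form at most four geometric sequences, with a complete set of eigenfunctions even when $\mu$ is continuous. For some other families essential self-adjointness fails.
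\end{abstract}

\maketitle

\section{Introduction}

Fix $0<q<1$. The Stieltjes--Wigert polynomial of degree $n$ satisfies $Lf=q^nf$, where
\begin{equation}\label{eq:SW}
(Lf)(x)=f(qx)-\frac1x f(x)+\frac1x f(x/q).
\end{equation}
The moment problem is indeterminate, so $L$ can be studied on many different spaces $L^2(\mu)$. For measures on $(0,\infty)$, and under conditions on the negative moments and on the dilation operators, Christiansen and Koelink \cite{CK06} proved that $L$ is symmetric exactly when $\mu$ solves the $q$-Pearson equation. They obtained essential self-adjointness and the spectral decomposition in two cases: $\mu$ carried by one geometric progression, and $\mu$ absolutely continuous. They also asked whether symmetry has a definite meaning, and a similar spectral theory exists, for the other indeterminate families of the $q$-Askey scheme, which are classified in \cite{ChrPhD}.

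Several families have been analysed for particular discrete measures. These include the $q$-Laguerre \cite{CKK}, symmetric Al-Salam--Chihara \cite{CK08}, $q$-Meixner \cite{GK} and Al-Salam--Carlitz II polynomials \cite{Gro}. For the continuous dual $q^{-1}$-Hahn polynomials there are related results in \cite{AK,KSt}. In this paper we treat all the families together, and we impose no condition on the type of the measure.

Section \ref{sec:op} introduces an operator $L$ on the lattice $x=u+\ka/u$ that contains all these cases. We assume only that $L$ is symmetric on test functions with respect to a probability measure $\mu$. Theorem \ref{thm:sym} and Proposition \ref{prop:gap} show that this holds if and only if $\mu$ solves both the moment problem and the $q$-Pearson equation. This answers the first question of \cite{CK06}.

In Section \ref{sec:elem} we diagonalize $L$ for the elementary measures, which live on one or two lattices. We use the Green function, as the papers above do. Instead of connection formulas for each family, a ladder operator of the kind introduced by Zhedanov \cite{Zhe} gives one first order equation that determines the Wronskian in all cases. Besides recovering the known spectra, this settles the bilateral lattice for the continuous dual $q^{-1}$-Hahn polynomials, where the eigenvalues form four geometric sequences.

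Section \ref{sec:gen} deals with arbitrary measures, using direct integrals as in \cite[\S4]{CK06}; compare also Berg \cite{Berg}. Theorem \ref{thm:def} gives the deficiency indices. They always vanish when $\ka\ne0$ and in the Stieltjes--Wigert case. They are infinite for the continuous weights of the discrete $q$-Hermite II polynomials and of the $q$-Laguerre polynomials with $|\alpha|<1$. So the self-adjointness theorem of \cite{CK06} does not carry over to the whole scheme, and we find exactly where it does. Theorems \ref{thm:quad} and \ref{thm:Planch} give the spectral decompositions. The latter extends those of \cite{CK06} to every measure for which \eqref{eq:SW} is symmetric, singular continuous ones included.

Two matters are left aside. For $\ka>0$ the shifts in $L$ leave the real line when $|x|<2\sqrt\ka$. For measures charging this interval we characterize symmetry but do no spectral analysis. Also, when the deficiency indices are positive we do not describe the spectra of all self-adjoint extensions.

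We use the notation of \cite{GR}, with $\Z_+=\{0,1,\dots\}$ and $\theta(y)=(y,q/y;q)_\infty$. Note that $\theta(y)=\theta(q/y)=-y\,\theta(qy)$.

\section{Difference operator}\label{sec:op}

\subsection{Difference operator}
Fix real numbers $\ka,\ep,e_1,e_2$ and write
\[
x(u)=u+\ka/u,\qquad \si(u)=u^3-e_1u^2+e_2u-\ka\ep=(u-a)(u-b)(u-c).
\]
Define monic polynomials by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{eq:rec}
xP_n=P_{n+1}+\beta(q^{-n})P_n+\ga(q^{-n})P_{n-1},
\end{equation}
where
\[
\beta(z)=(e_1+q\ep)z-(1+q)\ep z^2,\qquad
\ga(z)=(1-z)(\ka-qe_2z+q^2e_1\ep z^2-q^3\ep^2z^3).
\]
We assume throughout that $\ga(q^{-n})>0$ for $n\ge1$. A probability measure \emph{solves the moment problem} if the $P_n$ are orthogonal with respect to it. Put
\begin{equation}\label{eq:L}
(Lf)(x(u))=f(x(u))+A(u)\bigl[f(x(qu))-f(x(u))\bigr]+B(u)\bigl[f(x(u/q))-f(x(u))\bigr],
\end{equation}
\[
A(u)=\frac{u\,\si(u)}{(u^2-\ka)(u^2-\ka/q)},\qquad
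B(u)=\frac{q(\ka^2-\ka e_1u+e_2u^2-\ep u^3)}{(u^2-\ka)(u^2-q\ka)}.
\]
For $\ka\neq0$ we have $B(u)=A(\ka/u)$, so $u$ and $\ka/u$ give the same value in \eqref{eq:L}.

For $\ka=1$ the $P_n$ are the continuous dual $q$-Hahn polynomials with parameters $a,b,c$ and base $q^{-1}$, and their difference equation \cite[\S3.3]{KS} reads
\[
LP_n=q^nP_n.
\]
This identity is rational in the parameters. It is also invariant under multiplying $u,a,b,c,\ep$ by $s$ and $\ka$ by $s^2$. Hence it holds for all parameters. Up to affine changes of variable we obtain the following families and their special cases, with $p=e_1/\ep$.
\begin{center}
\begin{tabular}{ll}
$\ka\ne0$, $\ep\ne0$ & continuous dual $q^{-1}$-Hahn\\
$\ka\ne0$, $\ep=0$ & Al-Salam--Chihara in base $q^{-1}$, $q^{-1}$-Hermite\\
$\ka=0$, $e_2\ep\ne0$ & $q$-Meixner\\
$\ka=\ep=0$ & Al-Salam--Carlitz II, discrete $q$-Hermite II\\
$\ka=e_2=0$ & $q$-Laguerre ($p=q^{\alpha+1}$), Stieltjes--Wigert ($p=0$),\\
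& $q$-Charlier ($p<0$)
\end{tabular}
\end{center}
In the last case $\ga(q^{-1})>0$ means that $\ep\ne0$ and $p<1$. The operator \eqref{eq:SW} has $\ka=e_1=e_2=0$ and $\ep=-1/q$. For $\ka=0$ we have
\begin{equation}\label{eq:mono}
Lx^n=q^nx^n+(1-q^n)(e_1-\ep q^{1-n})x^{n-1}+e_2(1-q^n)(q^{1-n}-1)x^{n-2}.
\end{equation}

The three nodes in \eqref{eq:L} are real on $E=\{x\in\R\mid x^2\ge4\ka\}$, which is all of $\R$ unless $\ka>0$. The value of $Lf$ at a point is unchanged if $f$ is replaced by its quadratic interpolant at the nodes. Since $L$ preserves polynomials and Hermite interpolation is continuous in the nodes, $Lf$ extends continuously to $E$ for $f\in C^\infty(\R)$.

Where nodes coalesce, derivatives of $f$ may enter. We call such points \emph{singular} and all others \emph{regular}. For $\ka<0$ there are no singular points. For $\ka=0$ the origin is singular, by \eqref{eq:mono}. For $\ka>0$ the residues of $A$ show that the singular points are the $x(u)$ with $u^2\in\{\ka,\ka/q\}$ and $\si(u)\ne0$. At a regular point we write $(Lf)(x)=\sum_y\ell(x,y)f(y)$.

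\subsection{Classical measures}
Let $\D=C_c^\infty(\R)$. We call a probability measure $\mu$ on $E$ \emph{classical} if
\[
\Om_\mu(f,g):=\int(g\,Lf-f\,Lg)\,d\mu=0\qquad\text{for all } f,g\in\D.
\]
The $q$-Pearson equation is
\begin{equation}\label{eq:Pearson}
A(u)\,d\mu(x(u))=B(qu)\,d\mu(x(qu)).
\end{equation}
For \eqref{eq:SW} and a density $w$ it reads $w(qx)=xw(x)$.

A \emph{chain} is a set $C=\{x_k\}_{k\in I}$ of distinct regular points $x_k=x(tq^k)$, with $t$ real and $I\subset\Z$ an interval, such that
\[
\ell(x,y)=0\quad(x\in C,\ y\notin C),\qquad
\ell(x_k,x_{k+1})\,\ell(x_{k+1},x_k)>0\quad(k,k+1\in I).
\]
Distinct chains are disjoint. On a chain there are positive weights, unique up to a factor, with
\begin{equation}\label{eq:weights}
w_k\,\ell(x_k,x_{k+1})=w_{k+1}\,\ell(x_{k+1},x_k).
\end{equation}

\begin{lemma}\label{lem:chain}
{\rm(i)} The weights are summable, so they define a probability measure $\mu_C$. Each absolute moment of $\mu_C$ is bounded uniformly in $C$.

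{\rm(ii)} Let $j(C)=\int P_1\,d\mu_C$. For smooth $f,g$ of polynomial growth,
\[
\Om_{\mu_C}(f,g)=(q-1)\,j(C)\,(f'g-fg')(0).
\]
If $\ka=0\ne e_2$ and $C$ accumulates at $0$, then $j(C)$ is non-zero and has the sign of $e_2x$, $x\in C$. Otherwise $j(C)=0$.

{\rm(iii)} Every chain is of one of three kinds: a \emph{full chain} $\{x(tq^k)\}_{k\in\Z}$, a \emph{half chain} $\{x(aq^k)\}_{k\le0}$ with $a\ne0$ a root of $\si$, or the \emph{bounded chain} $(e_2/\ep)q^{\Z_+}$ with $\ka=0\neq e_2\ep$.
\end{lemma}

\begin{proof}
As $|u|\to\infty$ we have $A(u)\to1$ and $B(u)=O(1/u)$. So the weight at $x(u/q)$ is $O(1/u)$ times the weight at $x(u)$, uniformly in $C$. For $\ka\ne0$ this covers both ends. For $\ka=0$ and $x_k\to0$,
\begin{equation}\label{eq:ratio}
\frac{w_{k+1}}{w_k}=\frac{q(x_k^2-e_1x_k+e_2)}{e_2-q\ep x_k}.
\end{equation}
If $e_2=0$, this equals $p-x_k/\ep$, which tends to $p<1$. If $e_2\ne0$, it is $q(1+O(q^k))$, so $w_k/x_k$ has a finite non-zero limit. This proves (i).

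Introduce the Wronskian
\begin{equation}\label{eq:Wr}
[f,g]_k=w_k\,\ell(x_k,x_{k+1})\bigl(f(x_{k+1})g(x_k)-f(x_k)g(x_{k+1})\bigr).
\end{equation}
Then $w_k(gLf-fLg)(x_k)=[f,g]_k-[f,g]_{k-1}$, so $\Om_{\mu_C}$ telescopes. Finite ends and ends at infinity contribute nothing. At the origin,
\[
[f,g]_k=w_kA(x_k)\bigl((q-1)x_k(f'g-fg')(0)+O(x_k^2)\bigr),
\]
and this tends to $(q-1)e_2\lim(w_k/x_k)\,(f'g-fg')(0)$ if $e_2\ne0$, and to $0$ if $e_2=0$. The constant is identified by taking $f=x$, $g=1$, since $Lx-x=(q-1)P_1$. This proves (ii).

If $C$ were finite, (ii) would give $\int P_n\,d\mu_C=0$ for $n\ge1$. The moment problem would then have a finitely supported solution, contrary to $\ga(q^{-n})>0$. Suppose that $I=\{k\le0\}$. If $x(qt)\notin C$, then $A(t)=0$. Otherwise $x(qt)$ is $x_0$ or $x_{-1}$, so $t^2\in\{\ka/q,\ka\}$, while $x_0$ is regular. Either way $\si(t)=0$. The case $I=\{k\geq0\}$ reduces to this one by $t\mapsto\ka/t$ if $\ka\ne0$, and it requires $B(t)=0$ if $\ka=0$.
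\end{proof}

Let $O=\{u\in\R\setminus\{0\}\mid u^2\notin\ka q^{\Z}\}$. Let $T$ be $(q,1]$, $\pm(q,1]$ or $\pm(\sqrt{q\ka},\sqrt\ka)$ according as $\ka<0$, $\ka=0$ or $\ka>0$. Then $(t,k)\mapsto x(tq^k)$ is a bijection from $T\times\Z$ onto $x(O)$. The full chains correspond to a Borel subset of $T$, and there are finitely many other chains. So we can form \emph{mixtures}
\begin{equation}\label{eq:mix}
\mu=\int\mu_C\,d\rho(C),
\end{equation}
with $\rho$ a probability measure on the set of chains.

\begin{thm}\label{thm:sym}
For a probability measure $\mu$ on $E$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is classical.
\item[(ii)] $\mu$ is a mixture \eqref{eq:mix} with $\int j\,d\rho=0$.
\item[(iii)] $\mu$ is a mixture \eqref{eq:mix} and solves the moment problem.
\end{enumerate}
In that case $(L,\D)$ is a symmetric operator on $L^2(\mu)$, and the domain of its closure $\overline L$ contains all smooth functions of polynomial growth.
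\end{thm}

\begin{remark}
The proof shows that on $x(O)$, which omits only countably many points of $E$, being a mixture is the same as \eqref{eq:Pearson}. The condition $\int j\,d\rho=0$ is void unless $\ka=0\ne e_2$. For \eqref{eq:SW} we thus recover \cite[Prop.~2.1]{CK06} with no hypothesis on support, moments or kernels. The description of those measures by their restriction to $(q,1]$ is due to Christiansen \cite{Chr03}.
\end{remark}

\begin{proof}
Assume (ii). By Lemma \ref{lem:chain}, $\mu$ has all moments, and $\Om_\mu$ vanishes on smooth functions of polynomial growth. This gives (i). It also gives $(q^n-1)\int P_n\,d\mu=\Om_\mu(P_n,1)=0$, hence (iii). Since $A$ and $B$ are bounded at infinity, smooth cut-offs of such a function converge to it in the graph norm. Clearly (iii) implies (ii).

Assume (i) and let $u_0\in O$. Take $g$ supported very near $x(u_0)$, and take $f$ with small support and equal to $1$ near $x(qu_0)$. Then $\Om_\mu(f,g)=0$ is \eqref{eq:Pearson} tested against $g$. So \eqref{eq:Pearson} holds on $O$. Disintegrate the restriction $\mu'$ of $\mu$ to $x(O)$ as $\int_T\sum_kw_k(t)\delta_{x(tq^k)}\,d\rho'(t)$. Then \eqref{eq:weights} holds for almost every $t$ and all $k$. Cutting $\Z$ wherever both sides of \eqref{eq:weights} vanish splits $\{k\mid w_k(t)>0\}$ into chains. Hence $\mu'$ is a mixture, apart from its total mass. For $\ka<0$ we are done.

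For $\ka>0$, Lemma \ref{lem:chain} gives $\Om_{\mu'}=0$, so $\Om_{\mu-\mu'}=0$. The measure $\mu-\mu'$ lives on the closed discrete set $Y$ of points $x(u_0q^k)$ with $k\le0$ and $u_0^2\in\{\ka,\ka/q\}$. If $y\in Y$ is singular, choose $f$ vanishing on $Y$ with $(Lf)(y)\ne0$, and let $g$ be a bump function at $y$. This gives $\mu(\{y\})=0$. Bump functions at two neighbouring points give \eqref{eq:weights} for the masses of $\mu$ on $Y$. These masses therefore split into chains as before.

For $\ka=0$ we have $\mu=\mu'+m\delta_0$. With $J=\int P_1\,d\mu'$, Lemma \ref{lem:chain} gives
\[
(q-1)J\,(f'g-fg')(0)+m\,(gLf-fLg)(0)=0.
\]
Let $g=1$ near $0$ and use \eqref{eq:mono}. If $e_2\ne0$, the choice $f=x^2$ near $0$ gives $m=0$, and then $J=0$. If $e_2=0$, then $J=0$, and the choice $f=x$ gives $m=0$.
\end{proof}

For $\ka>0$ the characterization extends to measures on all of $\R$. Let $K$ be the interval $|x|\le(q+q^{-1})\sqrt\ka$, and let $\D'$ consist of the $f\in\D$ that agree with a polynomial near $K$. For $x\notin E$, define $(Lf)(x)$ by applying $L$ to that polynomial.

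\begin{prop}\label{prop:gap}
Let $\ka>0$ and let $\mu$ be a probability measure on $\R$. Then $\Om_\mu$ vanishes on $\D'$ if and only if $\mu$ solves the moment problem and satisfies \eqref{eq:Pearson} for real $u$ with $q|u|>\sqrt\ka$.
\end{prop}

\begin{proof}
For such $u$ we have $x(u)\notin K$. If $g\in\D$ is supported off $K$, then $\Om_\mu(f,g)$ is continuous in $f$ for uniform convergence on a compact set. So if $\Om_\mu$ vanishes on $\D'$, the test functions of the previous proof are allowed, and they give \eqref{eq:Pearson}. As in Lemma \ref{lem:chain}(i), all moments are then finite. Cutting off at infinity gives $\Om_\mu(P_n,1)=0$, so $\mu$ solves the moment problem.

Conversely, every element of $\D'$ is a polynomial plus a smooth function of polynomial growth that vanishes near $K$. The form $\Om_\mu$ vanishes on pairs of polynomials by orthogonality. If one argument vanishes near $K$, the terms with $A$ cancel the terms with $B$ by \eqref{eq:Pearson}.
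\end{proof}

From now on all measures are carried by $E$.

\subsection{Eigenfunctions}
We write $z=1/\la$ for the reciprocal of the eigenvalue, and $X$ for multiplication by $x$. The following principle will be used repeatedly.
\begin{quote}
$(*)$ A non-commutative polynomial in $X$ and $L$ that annihilates every $P_n$ annihilates every function on a chain.
\end{quote}
Indeed, its value at a point involves finitely many values of the function, and these can be interpolated by a polynomial. By \eqref{eq:rec}, the operator
\[
R_\la=\frac{(L-\la/q)X-\la(1-q^{-1})\beta(z)}{\la(q-q^{-1})}
\]
satisfies $R_{q^n}P_n=P_{n+1}$.

\begin{lemma}\label{lem:ladder}
If $\la\ne0$ and $Lf=\la f$ on a chain, then
\begin{equation}\label{eq:ladder}
LR_\la f=q\la R_\la f,\qquad
XR_\la f=R_{q\la}R_\la f+\beta(z/q)R_\la f+\ga(z/q)f.
\end{equation}
If $Lf=\la f$ holds only far out on the chain, then so does \eqref{eq:ladder}.
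\end{lemma}

\begin{proof}
After multiplication by a power of $\la$, each identity has the form $\sum_i\la^iT_if=0$, with $T_i$ polynomial in $X$ and $L$. It holds for $f=P_n$, $\la=q^n$. So $\sum_iT_iL^i=0$ by $(*)$, and we apply this to $f$.
\end{proof}

Next define
\begin{multline}\label{eq:F}
F(u,z)=\sum_{n=0}^\infty\frac{(z;q)_n}{(q;q)_n}\Bigl(\frac qu\Bigr)^n
\frac{(q^{n+1}bz/u,\,q^{n+1}cz/u;q)_\infty}{(qb/u,\,qc/u;q)_\infty}\\
\times\prod_{i=0}^{n-1}\Bigl(a-q^{i+1}\ep z-\frac{\ka q^i}{u}+\frac{q^{2i+1}bcz}{u}\Bigr).
\end{multline}
For $z$ in a compact set the series converges uniformly near $u=\infty$. Its Taylor coefficients in $1/u$ are polynomials in $z$, and $F(\infty,z)=1$. For $\ka\ne0$ it is a ${}_3\varphi_2$-series; compare the solutions of the associated big $q$-Jacobi recurrence in \cite{GIM}.

\begin{lemma}\label{lem:F}
Let $t\ne0$, and put $f_\la(x(tq^k))=\la^kF(tq^k,z)$ for $k\ll0$. Then $Lf_\la=\la f_\la$ and $R_\la f_\la=tf_{q\la}$ for $k\ll0$.
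\end{lemma}

\begin{proof}
We first show that $P_n(x(u))=u^nF(u,q^{-n})$. For $\ka=1$, the generating function in \cite[\S3.3]{KS} gives, with base $s=q^{-1}$,
\[
P_n(x(u))=\sum_{m=0}^n\genfrac{[}{]}{0pt}{}{n}{m}_s(au,bcs^{n-m};s)_m\,(b/u,c/u;s)_{n-m}\,u^{n-2m}.
\]
This agrees term by term with \eqref{eq:F}. Other values of $\ka$ follow by scaling and continuity.

After division by $\la^k$, the two claims become identities in $u=tq^k$ and $z$. Both sides have Laurent expansions at $u=\infty$ whose coefficients are Laurent polynomials in $z$. The identities hold for every $z=q^{-n}$, where $f_\la=t^{-n}P_n$. Hence they hold for all $z\ne0$.
\end{proof}

For $\ka=0$ we also need solutions at the origin. By \eqref{eq:mono}, the series $\sum f_nx^n$ solves $Lf=\la f$ if and only if
\[
(q^n-\la)f_n+(1-q^{n+1})(e_1-\ep q^{-n})f_{n+1}+e_2(1-q^{n+2})(q^{-n-1}-1)f_{n+2}=0 .
\]
If $e_2\ne0$, then $f_0,f_1$ are free and $|f_{n+2}|\le M(|f_n|+|f_{n+1}|)$, locally uniformly in $\la$. So there is a two-dimensional space of solutions analytic at $0$, depending analytically on $\la\in\C$. On a chain accumulating at $0$, every solution agrees near $0$ with exactly one of them. If $e_2=0$, the analytic solutions are the multiples of
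\begin{equation}\label{eq:phi}
\phi_\la(x)={}_1\varphi_1(1/\la;\,p;\,q,\,\la x/\ep).
\end{equation}

Finally, suppose that $a'$ satisfies $aa'=\ka$ and $a'\ep=bc$, and put $r(z)=a'-(b+c)z+\ep z^2$. Multiplying out gives
\begin{equation}\label{eq:r}
\ga(z)=r(qz)(1-z)(a-q\ep z),\qquad a+a'=r(z)+\beta(z)+(1-z)(a-q\ep z).
\end{equation}
Induction in \eqref{eq:rec} then yields
\begin{equation}\label{eq:rP}
P_{n+1}(a+a')=r(q^{-n})P_n(a+a').
\end{equation}
We use this at the endpoint $x(a)$ of a half chain, with $a'=\ka/a$. For $\ka=0\neq\ep$ we also use it at $e_2/\ep$, with $a=0$ and $a'=e_2/\ep$.

\section{Spectral analysis for the elementary case}\label{sec:elem}

\subsection{Setup}
The following classical measures are called \emph{elementary}. To each we attach a function $\Delta$.
\begin{enumerate}
\item[(a)] $\mu=\mu_C$ for a half chain with $t=a$. Here $\Delta(z)=(z,\,q\ep z/a;q)_\infty$.
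\item[(b)] $\ka\ne0$ and $\mu=\mu_C$ for a full chain $\{x(tq^k)\}$. Here $t'=\ka/t$ and
\[
\Delta(z)=(z,\,qabz/\ka,\,qacz/\ka,\,qbcz/\ka;q)_\infty .
\]
\item[(c)] $\ka=e_2=0$ and $\mu=\mu_C$ for $C=tq^\Z$. Here $\Delta(z)=(z;q)_\infty\,\theta(q\ep z/t)$.
\item[(d)] $\ka=0\ne e_2$ and $\mu$ is the classical mixture of two chains $C=tq^\Z$ and $C'$. The chain $C'$ is $t'q^\Z$, or is the bounded chain with $t'=e_2/\ep$, and $tt'<0$. Here $\Delta(z)=(z;q)_\infty\,\theta(qe_2z/(tt'))$.
\end{enumerate}

Let $\Sigma$ be the set of atoms of $\mu$. Order it by running through $C$ with $k$ increasing and then, in case (d), through $C'$ with $k$ decreasing. Thus $\Sigma$ begins at infinity. It ends at infinity, at a last point $x_*$, or, in case (c), at the origin, and then we put $x_*=0$. We define Wronskians by \eqref{eq:Wr}, using this order and the masses of $\mu$.

A \emph{$\la$-solution} is a function on $\Sigma$ with $Lf=\la f$ except at a last point. In case (d) we also require that it agrees near $0$, on both chains, with one analytic function. The $\la$-solutions form a two-dimensional space, and the Wronskian of two of them is constant on $\Sigma$. In case (d) the constants on $C$ and $C'$ agree, by the limit computed in Lemma \ref{lem:chain} and because $\int j\,d\rho=0$.

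For $\la\ne0$ let $\psi_\la$ be the $\la$-solution with
\[
\psi_\la(x(tq^k))=\la^kF(tq^k,1/\la),\qquad k\ll0 .
\]
If $\Sigma$ ends at infinity, define $\phi_\la$ in the same way with $t'$ in place of $t$. If $\Sigma$ has a last point, let $\phi_\la$ satisfy $L\phi_\la=\la\phi_\la$ there too, with $\phi_\la(x_*)=1$. In case (c) use \eqref{eq:phi}. These solutions are non-trivial and pointwise analytic in $\la\in\C\setminus\{0\}$, and $\psi_1=\phi_1=1$. Put $W(\la)=[\phi_\la,\psi_\la]$.

\subsection{Wronskian and Green function}

\begin{prop}\label{prop:Green}
For elementary $\mu$ the operator $(L,\D)$ is essentially self-adjoint. Every zero $\la$ of $W$ is an eigenvalue of $\overline L$, with eigenfunction $\psi_\la$. For non-real $\la$, the resolvent $(\overline L-\la)^{-1}$ has the symmetric kernel, relative to $\mu$,
\[
G_\la(x,y)=\frac{\psi_\la(x)\phi_\la(y)}{W(\la)},\qquad x\text{ not later than }y.
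\]
\end{prop}

\begin{proof}
Consider a function on $\Sigma$ that has polynomial growth and, if $\Sigma$ accumulates at $0$, is analytic there. It extends to a smooth function of polynomial growth, so it lies in the domain of $\overline L$ by Theorem \ref{thm:sym}.

If $W(\la)=0$, then $\psi_\la$ is a multiple of $\phi_\la$ and is such a function. So it is an eigenfunction of the symmetric operator $\overline L$, and $\la$ is real. For non-real $\la$, the function $G_\la(\cdot,y)$ is also of this kind. By \eqref{eq:Wr}, $(L-\la)G_\la(\cdot,y)$ is the indicator function of $y$ divided by $\mu(\{y\})$. Hence $\overline L-\la$ has dense range.
\end{proof}

\begin{lemma}\label{lem:W}
There is a constant $\omega\ne0$ such that $W(\la)=\omega\la\,\Delta(1/\la)$.
\end{lemma}

\begin{proof}
We first claim that $R_\la\phi_\la=r(z)\phi_{q\la}$. Here $r$ is the constant $t'$ if $\Sigma$ ends at infinity, and is given by \eqref{eq:r} otherwise. By Lemma \ref{lem:ladder}, $R_\la\phi_\la$ satisfies $Lf=q\la f$ at every point of $\Sigma$, and $R_\la$ preserves analyticity at $0$. If $\Sigma$ ends at infinity, the claim follows from Lemma \ref{lem:F}. Otherwise $R_\la\phi_\la$ is a multiple of $\phi_{q\la}$. The factor is $(R_\la\phi_\la)(x_*)$, a Laurent polynomial in $\la$. Since $P_n=P_n(x_*)\phi_{q^n}$, its value at $\la=q^n$ is $P_{n+1}(x_*)/P_n(x_*)$, and \eqref{eq:rP} proves the claim.

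Now let $f,g$ be $\la$-solutions, and work at $x_k\in C$ with $k\ll0$. Eliminating $f(x_{k-1})$ shows that $(LXf)(x_k)$ equals $(x_{k+1}-x_{k-1})\ell(x_k,x_{k+1})f(x_{k+1})$ plus $f(x_k)$ times a coefficient independent of $f$. Therefore
\[
(gR_\la f-fR_\la g)(x_k)=\frac{x_{k+1}-x_{k-1}}{\la(q-q^{-1})\mu(\{x_k\})}\,[f,g].
\]
Apply the same formula to $R_\la f$ and $R_\la g$ at the eigenvalue $q\la$. By \eqref{eq:ladder} the left-hand side gets multiplied by $\ga(z/q)$. Hence $[R_\la f,R_\la g]=q\ga(z/q)[f,g]$. Take $f=\phi_\la$ and $g=\psi_\la$, and use Lemma \ref{lem:F}. For $V(z)=zW(1/z)$ we obtain
\[
V(z)=\frac{\ga(z)}{t\,r(qz)}\,V(qz).
\]
By \eqref{eq:r} and the definition of $\ga$, the factor is $1-z$ times
\[
1-\frac{q\ep z}a,\qquad
\Bigl(1-\frac{qabz}\ka\Bigr)\Bigl(1-\frac{qacz}\ka\Bigr)\Bigl(1-\frac{qbcz}\ka\Bigr),\qquad
-\frac{q\ep z}t,\qquad -\frac{qe_2z}{tt'}
\]
in the cases (a), (b), (c), (d). In case (d) with $C'$ full we have used that $\ep=0$. Otherwise $A(u)B(qu)\sim-\ep/u$ could not be positive at both $+\infty$ and $-\infty$.

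Divide $V$ by the factors of $\Delta$ other than the theta function. The quotient $h$ is analytic in a punctured disc around $0$. It satisfies $h(z)=h(qz)$ in cases (a) and (b), and $h(z)=-q\tau z\,h(qz)$ in cases (c) and (d), with $\tau=\ep/t$ and $\tau=e_2/(tt')$ respectively. Comparing Laurent coefficients shows that $h$ is a constant, respectively a constant times $\theta(q\tau z)$. The constant is non-zero by Proposition \ref{prop:Green}.
\end{proof}

\subsection{Spectral decomposition}
The Wronskian gives no information at $\la=0$. There we use an argument of virial type.

\begin{lemma}\label{lem:ker}
For elementary $\mu$, the kernel of $\overline L$ is trivial.
\end{lemma}

\begin{proof}
Let $f\in\ker\overline L$ be real. Then $Lf=0$ pointwise. Suppose that $\Sigma$ accumulates at $0$, and let $h$ be an analytic solution of $Lh=0$, cut off away from $0$. The relation $\langle Lh,f\rangle=0$ says in case (c) that $[h,f]=0$ near $0$. In case (d) it says that $[h,f]$ has the same value on both sides of $0$. In either case $f$ agrees near $0$ with one analytic function.

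So for large $M$ the truncation $f_M=f\chi_{[-M,M]}$ is the restriction of an element of $\D$. The space of these restrictions is invariant under $X$ and $L$, and both operators are symmetric on it.

Consider the orthonormal basis of normalized point masses. The entries of $L$ in the row of $x$ are $O(|x|^{-1/2})$ as $|x|\to\infty$, and they are $O(|x|^{-1})$ if $\ep=0$. The function $Lf_M$ is supported on at most four points, all of size comparable to $M$. Since $f\in L^2(\mu)$, we get $\|Lf_M\|=o(M^{-1/2})$. On these points $XLf_M$ and $LXf_M$ have norm $o(M^{1/2})$. By \eqref{eq:rec} and $(*)$,
\[
L^2X-(q+q^{-1})LXL+XL^2=(2-q-q^{-1})\bigl((e_1+q\ep)L-(1+q)\ep\bigr).
\]
Apply this to $f_M$, take the inner product with $f_M$, and let $M\to\infty$. The left-hand side tends to $0$, so $\ep\|f\|^2=0$.

It remains to treat $\ep=0$. Then $\beta(z)=e_1z$ and $\ga(z)=(1-z)(\ka-qe_2z)$. From \eqref{eq:rec} we get
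\[
(XL^2X-LX^2L)P_n=(1-q^2)q^{2n}\bigl(q^{-2}\ga(q^{-n})-\ga(q^{-n-1})\bigr)P_n .
\]
The quadratic terms cancel in the bracket. So by $(*)$, the operator $XL^2X-LX^2L$ is a linear combination of $L$ and $L^2$. Hence $\|LXf_M\|^2-\|XLf_M\|^2\to0$. Now $\|XLf_M\|\to0$, so $LXf=0$ pointwise. The Wronskian
\[
[Xf,f]_k=\mu(\{x_k\})\,\ell(x_k,x_{k+1})(x_{k+1}-x_k)f(x_k)f(x_{k+1})
\]
is therefore constant on $C$. It tends to $0$ as $k\to-\infty$, by the bound on the entries of $L$. Thus $Xf$ and $f$ are linearly dependent on $C$, and $f$ is non-zero at no more than one point of $C$. A solution with two consecutive zeros vanishes, so $f=0$.
\end{proof}

\begin{thm}\label{thm:elem}
Let $\mu$ be elementary. The eigenvalues of $\overline L$ are the numbers $\la=1/z$ with $\Delta(z)=0$, and they are simple. The corresponding functions $\psi_\la$, which are multiples of $\phi_\la$, form an orthogonal basis of $L^2(\mu)$. Moreover,
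\begin{equation}\label{eq:norm}
\int\psi_\la\phi_\la\,d\mu=\frac{z\Delta'(z)}{\Delta'(1)}.
\end{equation}
\end{thm}

\begin{proof}
The kernel $G_\la(x,y)$ is meromorphic in $\C\setminus\{0\}$. So the spectral measure is carried by $0$ and the zeros of $W$, and Lemma \ref{lem:ker} removes $0$. Poles of a resolvent are simple, and at a zero of $W$ we have $\psi_\la(x)\phi_\la(x)\ne0$ for some $x$. Hence the zeros of $W$ are simple, and the spectral projection has the rank one kernel $-\psi_\la(x)\phi_\la(y)/W'(\la)$. Applying it to $\psi_\la$ gives
\[
\int\psi_\la\phi_\la\,d\mu=-W'(\la)=\omega z\Delta'(z).
\]
At $\la=1$ the left-hand side is $1$, which determines $\omega$.
\end{proof}

\begin{remark}\label{rem:four}
Case (a) is dual to the orthogonality of the big $q$-Jacobi polynomials and their limits, see \cite{AK}. Case (c) is in \cite{CKK,CK06}, and case (d) is the subject of \cite{GK,Gro}. Case (b) with $\ka<0$ and $\ep=e_1=0$ is in \cite{CK08}.

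Case (b) with $\ep\ne0$ appears to be new, and it does occur. Take $\ka=1$, $c<0$ and $1<a<t<b<q^{-1/2}$. Then $\ga(q^{-n})>0$ for $n\geq1$. For $u>0$, the product $A(u)B(qu)$ has the sign of
\[
\frac{(u-a)(u-b)(1-qau)(1-qbu)}{(u^2-1)(q^2u^2-1)},
\]
which is positive for $u\le qt$, for $u=t$ and for $u\ge t/q$. So every $t\in(a,b)$ gives a full chain. Its eigenvalues are $q^n$, $abq^{n+1}$, $acq^{n+1}$ and $bcq^{n+1}$, $n\in\Z_+$.
\end{remark}

\section{Spectral analysis for the general case}\label{sec:gen}

\subsection{Direct integral decomposition}
Let $\mu=\int\mu_C\,d\rho(C)$ be any classical measure. The chains are disjoint, so
\[
L^2(\mu)=\int^\oplus L^2(\mu_C)\,d\rho(C).
\]
Unless $\ka=0\ne e_2$, every $\mu_C$ is elementary and carries a self-adjoint operator $L_C$. Its resolvent is measurable in $C$ by Proposition \ref{prop:Green}. By \cite[Thm.~XIII.85]{RS}, the operator
\[
\widehat L=\int^\oplus L_C\,d\rho(C)
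\]
is then self-adjoint, and its functional calculus acts fibre by fibre. It extends $(L,\D)$.

\subsection{Self-adjointness}
For $\ka=0$, let $\rho_0$ be the restriction of $\rho$ to the chains accumulating at $0$, and put $N=\dim L^2(\rho_0)$. Thus $N$ is the number of such chains carrying $\mu$ if there are finitely many, and $N=\infty$ otherwise.

\begin{thm}\label{thm:def}
For a classical measure $\mu$, the operator $(L,\D)$ has deficiency indices $(d,d)$, where
\[
d=\begin{cases}
0,&\ka\ne0,\\
0,&\ka=e_2=0,\ p\le q^2,\\
N-1,&\ka=e_2=0,\ q^2<p<1,\\
\max(N-2,0),&\ka=0\ne e_2.
\end{cases}
\]
\end{thm}

\begin{proof}
The indices are equal because $L$ is real. For $\ka\ne0$, Theorem \ref{thm:elem} shows that the spectra of all $L_C$ lie in one bounded set. So $\widehat L$ is bounded and $d=0$.

Let $\ka=0$, and let $L_0$ be $L$ on $C_c^\infty(\R\setminus\{0\})$. Summation by parts on the chains shows that $L_0^*$ is the pointwise operator $L$ on $\{g\in L^2(\mu)\mid Lg\in L^2(\mu)\}$. Hence $\ker(L_0^*-i)$ is the direct integral of the deficiency spaces of the Jacobi matrices on the chains.

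These matrices have bounded entries at infinity. By the Weyl alternative and \cite{MR}, such a deficiency space has dimension one if $C$ accumulates at $0$ and all solutions of $Lg=g$ are square summable there. Otherwise it is trivial. Near $0$ the solutions of $Lg=g$ are spanned by $1$ and a function with
\begin{equation}\label{eq:second}
g(x_{k+1})-g(x_k)=\frac1{w_kA(x_k)}.
\end{equation}
We use \eqref{eq:ratio}. If $e_2\ne0$, the right-hand side is $O(q^k)$, and $g$ is square summable. If $e_2=0$ and $p>0$, then $w_k\asymp p^k$ and the right-hand side is $\asymp(q/p)^k$. So $g$ is square summable exactly when $p>q^2$. If $e_2=p=0$, then $w_k/w_{k-1}^2\to\infty$, and $g$ is not square summable. If $e_2=0$ and $p<0$, no chain accumulates at $0$.

Thus $L_0$ is essentially self-adjoint when $e_2=0$ and $p\le q^2$, and it has indices $(N,N)$ in the other cases. In those cases we may assume $N>0$. By von Neumann's formulas $d=N-m$, where $m$ is the dimension of $\D$ modulo the domain of $\overline{L_0}$.

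Let $f\in\D$ be $O(x^2)$ at the origin, or $O(x)$ if $e_2=0$. Let $\chi\in\D$ equal $1$ near $0$. Then $L\bigl(f\chi(\cdot/\delta)\bigr)$ is uniformly bounded, and its support shrinks to $\{0\}$ as $\delta\downarrow0$. Since $\mu(\{0\})=0$, the function $f$ lies in the domain of $\overline{L_0}$. So $m\le2$, and $m\le1$ if $e_2=0$.

Suppose that $e_2\ne0$ and that $f\in\D$ lies in the domain of $\overline{L_0}$. For $g\in\D$, the function $g\chi_{(0,\infty)}$ lies in the domain of $L_0^*$. Lemma \ref{lem:chain} therefore gives
\[
(f'g-fg')(0)\int_{C\subset(0,\infty)}j\,d\rho=0 .
\]
The integral is non-zero, because $N>0$ and $\int j\,d\rho=0$ force both half-lines to contribute. Hence $f(0)=f'(0)=0$, and $m=2$.

Finally, suppose that $e_2=0$ and $p>q^2$. On each chain let $g(x_k)=0$ for $k\le0$, and impose \eqref{eq:second} for $k\ge0$. Multiply by a measurable factor $h(C)\in(0,1]$ so small that the result lies in the domain of $L_0^*$. If $f\in\D$ equals $1$ near $0$, then $\Om_\mu(f,hg)=-\int h\,d\rho\ne0$. So $f$ is not in the domain of $\overline{L_0}$, and $m=1$.
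\end{proof}

\subsection{Spectral decomposition}
We go through the cases with $d=0$. Suppose first that $\ka=0$, and that either $e_2\ne0$ and $N\le2$, or $e_2=0$ and $p<0$. Then $\mu$ is a finite convex combination of elementary measures on disjoint sets. So $\overline L$ is the direct sum of the operators in Theorem \ref{thm:elem}. The next two theorems cover all remaining cases.

\begin{thm}\label{thm:quad}
Let $\ka\ne0$ and let $\mu$ be any classical measure. Then $\overline L$ is bounded, and $L^2(\mu)$ is the orthogonal sum of its eigenspaces. The eigenvalues lie among the non-zero numbers
\[
q^n,\qquad abq^{n+1}/\ka,\qquad acq^{n+1}/\ka,\qquad bcq^{n+1}/\ka,\qquad n\in\Z_+,
\]
and all of these occur if $\rho$ charges the full chains. The eigenspace for $\la$ consists of the functions equal to $h(C)\psi_\la/\|\psi_\la\|_{L^2(\mu_C)}$ on each chain $C$. Here $h\in L^2(\rho)$ is supported on the chains with $\Delta(1/\la)=0$.
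\end{thm}

\begin{proof}
We have $\overline L=\widehat L$. By Theorem \ref{thm:elem}, every $L_C$ has a basis of eigenfunctions, with simple eigenvalues in the stated countable set. For a half chain, note that $\ep/a=bc/\ka$. Now integrate the spectral projections over $C$.
\end{proof}

Let now $\ka=e_2=0$ and $0\le p<1$, and rescale $x$ so that $\ep=-1/q$. For $p=0$ this is the operator \eqref{eq:SW}. The chains are the sets $tq^\Z$ with $t>0$, with $w_{k+1}/w_k=p+tq^{k+1}$. We write $\mu_t$ for their measures. The classical measures are the $\mu=\int\mu_t\,d\rho(t)$, with $\rho$ an arbitrary probability measure on $(q,1]$. Put
\[
\phi_\la(x)={}_1\varphi_1(1/\la;p;q,-q\la x),\qquad
H(\la)=\frac{(q,p\la;q)_\infty}{|\la|\,(p,q\la;q)_\infty},
\]
and let $\tilde\rho=\int\sum_{k\in\Z}\delta_{-q^k/t}\,d\rho(t)$, a measure on $(-\infty,0)$. For $f\in L^2(\mu)$ define
\[
f_n(t)=\int f\phi_{q^n}\,d\mu_t\quad(n\in\Z_+),\qquad
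\hat f(\la)=\int f\phi_\la\,d\mu_{-1/\la}\quad(\la<0).
\]

\begin{thm}\label{thm:Planch}
The map $f\mapsto\bigl((f_n)_n,\hat f\bigr)$ is unitary from $L^2(\mu)$ onto
\[
\bigoplus_{n=0}^\infty L^2\Bigl(\frac{d\rho}{H(q^n)}\Bigr)\ \oplus\ L^2\Bigl(\frac{d\tilde\rho(\la)}{H(\la)}\Bigr),
\]
and it carries $\widehat L$ into multiplication by $q^n$ and by $\la$. In particular, each $q^n$ is an eigenvalue of multiplicity $N$, and the negative part of $\widehat L$ is unitarily equivalent to multiplication by $-1/x$ on $L^2(\mu)$. If $p\le q^2$ or $N=1$, then $\widehat L=\overline L$.
\end{thm}

\begin{remark}
For $p=0$ and $\rho$ a point mass or absolutely continuous, this is the decomposition of \cite[\S\S3--4]{CK06}. The norms $H(\la)$ on a single lattice go back to \cite{CKK,CK06}. Other choices of $\rho$ show that \eqref{eq:SW} can have singular continuous spectrum, or eigenvalues dense in $(-\infty,0)$.
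\end{remark}

\begin{proof}
By Theorem \ref{thm:elem}, the $\phi_\la$ with $\la\in q^{\Z_+}\cup(-q^\Z/t)$ form an orthogonal basis of $L^2(\mu_t)$. We show that $\|\phi_\la\|^2=H(\la)$. For $\la=q^n$, \eqref{eq:rec}, \eqref{eq:r} and \eqref{eq:rP} give
\[
\|\phi_{q^n}\|^2=\prod_{m=1}^n\frac{\ga(q^{-m})}{r(q^{1-m})^2}=\frac{(q;q)_n}{q^n(p;q)_n}=H(q^n).
\]
For $\la<0$ we choose the base point $t=-z/q$ of the chain. A limit case of Heine's transformation \cite[(III.2)]{GR} gives, with $y=-q\la x$,
\[
(p;q)_\infty\phi_\la(x)=\sum_{n=0}^\infty\frac{(yq^n;q)_\infty\,q^{\binom n2}}{(q;q)_n}\prod_{i=0}^{n-1}(zyq^i-p).
\]
At $x=tq^{-m}$ we have $y=q^{-m}$, and the terms with $n\le m$ vanish. The term $n=m+1$ is $z^{m+1}(p\la;q)_{m+1}(q;q)_\infty/(q;q)_{m+1}$, and the remaining terms together are $O(q^m|z|^m)$. Comparing with $\psi_\la(tq^{-m})\sim z^m$ gives
\[
\phi_\la=z\,\frac{(p\la;q)_\infty}{(p;q)_\infty}\,\psi_\la .
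\]
Here $\Delta(s)=(s;q)_\infty\theta(z/s)$, so the right-hand side of \eqref{eq:norm} is $-(q;q)_\infty/(q\la;q)_\infty$. Since $z<0$, we get $\|\phi_\la\|^2=H(\la)$.

Now integrate the expansions in these bases with respect to $\rho$. The map $(t,k)\mapsto-q^k/t$ is a bijection from $(q,1]\times\Z$ onto $(-\infty,0)$, and unitarity follows. The measure $\tilde\rho$ has the same null sets as the image of $\mu$ under $x\mapsto-1/x$, which gives the unitary equivalence. The last assertion is Theorem \ref{thm:def}.
\end{proof}

We end by identifying the classical measures for which the polynomials need no complement.

\begin{cor}
Let $\mu$ be classical. The polynomials are dense in $L^2(\mu)$ if and only if $\mu$ is of type {\rm(a)} with $\ep=0$, or of type {\rm(b)} with $\ep=e_2=0$. Otherwise their closure has infinite codimension.
\end{cor}

\begin{proof}
For elementary $\mu$, the polynomials are the eigenfunctions for the eigenvalues $q^n$. So the claim is read off from $\Delta$. If $\mu$ is not elementary, there is a non-zero $h\in L^\infty(\rho)$ with $\int h\,d\rho=\int hj\,d\rho=0$. Regard $h$ as a function that is constant on each chain. By Lemma \ref{lem:chain}(ii), $\int hP_n\,d\mu=0$ for all $n$. So the linearly independent functions $hP_n$ are orthogonal to all polynomials.
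\end{proof}

\begin{remark}
The measures of type (b) with $\ka<0$ and $\ep=e_1=e_2=0$ are the $N$-extremal $q^{-1}$-Hermite measures found by Ismail and Masson \cite{IM}.
\end{remark}

\end{document}
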